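\documentclass[a4paper]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Local asymptotics for fractional powers of a Hardy operator]
{A short proof of the local asymptotics for fractional powers of a Schr\"odinger operator with a Hardy-type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

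\begin{abstract}
We give a short proof of Siclari's theorem on asymptotic profiles and strong unique continuation for spectral fractional powers of a Schr\"odinger operator with a cylindrical Hardy potential. Green's identity for two dilates of a solution takes the place of the Pohozaev identity, and one convolution estimate takes the place of the blow-up analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded connected Lipschitz domain containing $0$, and let $s\in(0,1)$. We consider the operator
\begin{equation}\label{operator}
L_{\alpha,k}:=-\Delta-\frac{\alpha}{|x|_k^2},\qquad |x|_k^2:=\sum_{i=1}^kx_i^2,\qquad 3\le k\le N,\qquad \alpha<\Big(\frac{k-2}{2}\Big)^2,
\end{equation}
with Dirichlet boundary conditions. Our subject is the behaviour at $0$ of the solutions of
\begin{equation}\label{equation}
L_{\alpha,k}^su=gu\quad\text{in }\Omega,
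\end{equation}
where, for some $C_g>0$ and $\e\in(0,1)$,
\begin{equation}\label{hp_g}
g\in W^{1,\infty}_{loc}(\Omega\setminus\{0\}),\qquad |g(x)|+|x\cdot\nabla g(x)|\le C_g|x|^{-2s+\e}\quad\text{a.e. in }\Omega.
\end{equation}

Siclari \cite{S} proved that every non-trivial solution is asymptotic to a non-zero homogeneous function, computed this function, and deduced strong unique continuation from $0$. Results of this kind had been obtained in \cite{FFT} for $s=1$ and in \cite{FF} for the restricted fractional Laplacian. These papers rely on Almgren's frequency function, in the spirit of \cite{GL}; see \cite{DFV} for a later use of the same scheme. Unique continuation for $(-\Delta)^s$ has also been proved by Carleman estimates, see \cite{R} and, for potentials in $L^{N/2s}_{loc}$, \cite{P}. Those theorems do not concern $L_{\alpha,k}^s$.

The proof in \cite{S} runs as follows. After passing to an extension $U$ of $u$ in one more variable, the Hardy potential is regularized and the regularized problems are solved by the Implicit Function Theorem. Second order weighted regularity gives a Pohozaev identity for them, which is passed to the limit and yields a monotonicity formula. Doubling estimates, a choice of good radii and compactness then produce homogeneous limits along subsequences. A final Fourier argument shows that the limit is unique and that $U$ has an exact order of vanishing.

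We keep the extension and the frequency function, and replace the other steps by two short arguments. The first starts from a classical identity for functions harmonic in a ball, found among the problems of \cite[Chapter 2]{GT}:
\begin{equation}\label{harmonic}
\int_{|\theta|=1}U(r\theta)^2\,dS=\int_{|\theta|=1}U(e^{\delta}r\theta)\,U(e^{-\delta}r\theta)\,dS.
\end{equation}
With the Cauchy--Schwarz inequality, it says that the logarithm of the left hand side is convex in $\log r$, which is Almgren's monotonicity. We show that, for our equation, \eqref{harmonic} holds up to an error of order $\delta^2r^\e$ times the energy. This uses only Green's identity, so it applies directly to weak solutions. The Hardy potential is scale invariant and contributes no error. The second argument subtracts from $U$ a solution of the inhomogeneous problem which decays faster than $U$. What remains is a sum of homogeneous functions, and its first term is the profile. This gives at once the existence, uniqueness and non-triviality of the profile, its coefficients, and a power rate of convergence.

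We work in Emden--Fowler variables, which were combined with a frequency function in \cite{FeFe}. Pairing a convexity lower bound with an expansion in exponential solutions goes back to Agmon and Nirenberg \cite{AN}, and our second argument is an elementary case of the shift of weight used in \cite{AN,Ko}. The contribution of this paper is the perturbed form of \eqref{harmonic} for weak solutions and the resulting proof. No result of \cite{S} is used.

Section \ref{sec_setting} contains the definitions and the statements. In Section \ref{sec_prelim} we construct the extension and reduce the problem to a system of ordinary differential equations. The perturbed form of \eqref{harmonic} is proved in Section \ref{sec_green} and the monotonicity formula in Section \ref{sec_mono}. Section \ref{sec_asym} completes the proofs.

\section{Functional Setting and Main Results}\label{sec_setting}

Hardy's inequality in the first $k$ variables gives (see \cite{M})
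\begin{equation}\label{hardy}
\Big(\frac{k-2}{2}\Big)^2\int_{\R^N}\frac{\phi^2}{|x|_k^2}\,dx\le\int_{\R^N}|\nabla\phi|^2\,dx\quad\text{for all }\phi\in H^1(\R^N).
\end{equation}
Hence the quadratic form of $L_{\alpha,k}$ is the square of an equivalent norm on $H^1_0(\Omega)$. Let $\{Y_j\}$ be an orthonormal basis of $L^2(\Omega)$ of eigenfunctions, with eigenvalues $\Lambda_j>0$, and write $u_j:=\int_\Omega uY_j\,dx$. The space
\[
\mathbb H^s(\Omega):=\Big\{u\in L^2(\Omega):\sum_j\Lambda_j^su_j^2<\infty\Big\}
\]
interpolates between $L^2(\Omega)$ and $H^1_0(\Omega)$. It is therefore $H^s_0(\Omega)$ if $s\ne\frac12$ and $H^{1/2}_{00}(\Omega)$ if $s=\frac12$, see \cite{LM}. A \emph{solution of \eqref{equation}} is a function $u\in\mathbb H^s(\Omega)$ such that
\begin{equation}\label{weak_u}
\sum_j\Lambda_j^su_j\phi_j=\int_\Omega gu\phi\,dx\quad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
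The integral converges by \eqref{hp_g}, since $|x|^{-s}u\in L^2_{loc}(\Omega)$ by the fractional Hardy inequality \cite{H}.

We write $z=(x,y)\in\R^N\times(0,\infty)$ and set
\[
\cC:=\Omega\times(0,\infty),\qquad B_r^+:=\{|z|<r,\ y>0\},\qquad S_r^+:=\{|z|=r,\ y>0\},\qquad B_r':=\{|x|<r\}.
\]
Let $\Sp^+:=S_1^+$, and let $\Sp'$ be its boundary, the unit sphere of $\R^N$. For $A=\cC$ or $A=B_r^+$, the space $H^1(A,y^{1-2s})$ consists of the functions $V$ with $\int_Ay^{1-2s}(V^2+|\nabla V|^2)\,dz<\infty$. Functions smooth up to the boundary are dense in it \cite{Ku}. We put
\[
\cH:=L^2(\Sp^+,\theta_{N+1}^{1-2s}),\qquad \cV:=H^1(\Sp^+,\theta_{N+1}^{1-2s}),
\]
the latter being the completion of $C^\infty(\overline{\Sp^+})$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\cH$. We use the following standard facts.
\begin{itemize}
\item[(a)] The trace $\Tr$ on $\{y=0\}$ is continuous from $H^1(B_r^+,y^{1-2s})$ to $H^s(B_r')$ and from $H^1(\cC,y^{1-2s})$ to $L^2(\Omega)$, see \cite{LM,N}.
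\item[(b)] The trace $\Tr:\cV\to L^2(\Sp')$ is continuous and the embedding $\cV\subset\cH$ is compact, see \cite[Section 2.1]{FF}.
\item[(c)] Weak solutions of linear elliptic equations with real analytic coefficients are real analytic, see \cite{Mo}.
\end{itemize}

Define
\[
m:=\frac{N-2s}{2},\qquad c_s:=2^{1-2s}\frac{\Gamma(1-s)}{\Gamma(s)},\qquad
Q_A(V,W):=\int_Ay^{1-2s}\Big(\nabla V\cdot\nabla W-\frac{\alpha}{|x|_k^2}VW\Big)dz.
\]
The extended problem asks for $U\in H^1(\cC,y^{1-2s})$ such that
\begin{equation}\label{weak_U}
Q_\cC(U,\Phi)=c_s\int_\Omega g\Tr U\,\Phi(\cdot,0)\,dx\quad\text{for all }\Phi\in C_c^\infty(\Omega\times[0,\infty)).
\end{equation}

\begin{proposition}\label{prop_ext}
Every solution $u$ of \eqref{equation} is the trace of a solution $U$ of \eqref{weak_U}, given by \eqref{series} below. We call $U$ the extension of $u$.
\end{proposition}

The profiles are described by the eigenvalue problem
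\begin{equation}\label{eigen}
\int_{\Sp^+}\theta_{N+1}^{1-2s}\Big(\nabla_{\Sp}Z\cdot\nabla_{\Sp}\phi-\frac{\alpha}{|\theta|_k^2}Z\phi\Big)dS=\gamma_n\,(Z,\phi)\quad\text{for all }\phi\in\cV.
\end{equation}
As shown in Subsection \ref{sub_eigen}, its eigenvalues, repeated according to multiplicity, satisfy $-m^2<\gamma_1\le\gamma_2\le\dots\to\infty$. We fix any orthonormal basis $\{Z_n\}$ of $\cH$ made of corresponding eigenfunctions.

For a solution $U$ of \eqref{weak_U} and $\overline{B_r'}\subset\Omega$, let
\[
\varphi_i(r):=(U(r\,\cdot),Z_i),\qquad \Upsilon_i(r):=c_s\int_{B_r'}g(x)\Tr U(x)\Tr Z_i\Big(\frac x{|x|}\Big)dx.
\]
Whenever the denominator is positive, the frequency of $U$ is
\[
\cN(r):=\frac{r\big(Q_{B_r^+}(U,U)-c_s\int_{B_r'}g|\Tr U|^2dx\big)}{\int_{S_r^+}y^{1-2s}U^2\,dS}.
\]
The next three statements are the main results of \cite[Sections 2 and 6]{S} in their precise form, with a rate of convergence added.

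\begin{theorem}\label{thm_U}
Assume \eqref{operator} and \eqref{hp_g}, and let $U\not\equiv0$ solve \eqref{weak_U}. Then $\cN(r)$ is defined for small $r$, and there is $n$ such that
\begin{equation}\label{gamma}
\gamma:=\lim_{r\to0^+}\cN(r)=-\frac{N-2s}{2}+\sqrt{\Big(\frac{N-2s}{2}\Big)^2+\gamma_n}.
\end{equation}
There are an eigenfunction $Z=\sum_{i:\,\gamma_i=\gamma_n}\beta_iZ_i\ne0$ and $\e'>0$ such that
\begin{equation}\label{limit_U}
\big\|\la^{-\gamma}U(\la z)-|z|^\gamma Z(z/|z|)\big\|_{H^1(B_1^+,y^{1-2s})}=O(\la^{\e'})\quad\text{as }\la\to0^+.
\end{equation}
For every $r>0$ with $\overline{B_r'}\subset\Omega$, the coefficients are\footnote{The exponent $\gamma-1$ in the first integral is misprinted as $-1+\rho$ in the arXiv version of \cite{S}.}
\begin{equation}\label{beta}
\beta_i=\frac{\varphi_i(r)}{r^\gamma}+\frac{\gamma\,r^{-N+2s-2\gamma}}{N-2s+2\gamma}\int_0^r\rho^{\gamma-1}\Upsilon_i(\rho)\,d\rho
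+\frac{N-2s+\gamma}{N-2s+2\gamma}\int_0^r\rho^{-N-1+2s-\gamma}\Upsilon_i(\rho)\,d\rho.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm_u}
Assume \eqref{operator} and \eqref{hp_g}. Let $u\not\equiv0$ solve \eqref{equation}, and let $\gamma,Z,\e'$ be given by Theorem \ref{thm_U} for its extension. Then $\Tr Z\neq0$ and
\[
\big\|\la^{-\gamma}u(\la x)-|x|^\gamma\Tr Z(x/|x|)\big\|_{H^s(B_1')}=O(\la^{\e'})\quad\text{as }\la\to0^+.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{operator} and \eqref{hp_g}. If $U$ solves \eqref{weak_U} and $U(z)=o(|z|^j)$ as $z\to0$ for all $j\in\mathbb N$, then $U\equiv0$ in $\cC$. If $u$ solves \eqref{equation} and $u(x)=o(|x|^j)$ as $x\to0$ for all $j\in\mathbb N$, then $u\equiv0$ in $\Omega$.
\end{corollary}

\section{Preliminaries}\label{sec_prelim}

The extension is the usual one \cite{CS,CDDS,ST}. We recall its construction.

\begin{proof}[Proof of Proposition \ref{prop_ext}]
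Let $\Theta(y):=2^{1-s}\Gamma(s)^{-1}y^sK_s(y)$, where $K_s$ is the modified Bessel function. Then $(y^{1-2s}\Theta')'=y^{1-2s}\Theta$, both $\Theta$ and $\Theta'$ decay exponentially, and $\Theta\to1$, $-y^{1-2s}\Theta'\to c_s$ as $y\to0^+$. Put $W_j(x,y):=Y_j(x)\Theta(\sqrt{\Lambda_j}\,y)$. The equation of $Y_j$ and an integration by parts in $y$ give
\begin{equation}\label{Wj}
Q_\cC(W_j,\Phi)=c_s\Lambda_j^s\int_\Omega Y_j\,\Phi(\cdot,0)\,dx,
\end{equation}
both for $\Phi\in C_c^\infty(\Omega\times[0,\infty))$ and for $\Phi=W_i$. In particular $Q_\cC(W_i,W_j)=c_s\Lambda_j^s\delta_{ij}$. On functions whose horizontal slices lie in $H^1_0(\Omega)$, the form $Q_\cC$ is equivalent to the squared norm of $H^1(\cC,y^{1-2s})$, by \eqref{hardy} and Poincar\'e's inequality on each slice. Hence
\begin{equation}\label{series}
U:=\sum_ju_jW_j
\end{equation}
converges in that space, and $\Tr U=u$ by (a). Multiplying \eqref{Wj} by $u_j$, summing and using \eqref{weak_u}, we get \eqref{weak_U}.
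\end{proof}

\subsection{The Eigenvalue Problem on $\Sp^+$}\label{sub_eigen}
Let $\phi\in C^\infty(\overline{\Sp^+})$ and $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$. Apply \eqref{hardy} to the horizontal slices of $\Phi(e^{-t}\theta):=e^{mt}\chi(t)\phi(\theta)$ and integrate against $y^{1-2s}dy$. In polar coordinates the result is
\[
\Big(\frac{k-2}{2}\Big)^2\big\||\theta|_k^{-1}\phi\big\|^2\le\|\nabla_\Sp\phi\|^2+\Big(m^2+\int_\R(\chi')^2dt\Big)\|\phi\|^2.
\]
Since $\int(\chi')^2$ can be made arbitrarily small, we obtain by density
\begin{equation}\label{hardy_sphere}
\Big(\frac{k-2}{2}\Big)^2\big\||\theta|_k^{-1}\phi\big\|^2\le\|\nabla_\Sp\phi\|^2+m^2\|\phi\|^2\quad\text{for all }\phi\in\cV.
\end{equation}
By \eqref{operator}, it follows that
\[
a(\phi,\psi):=\int_{\Sp^+}\theta_{N+1}^{1-2s}\Big(\nabla_\Sp\phi\cdot\nabla_\Sp\psi+m^2\phi\psi-\frac{\alpha}{|\theta|_k^2}\phi\psi\Big)dS
\]
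is an equivalent scalar product on $\cV$. We denote its norm by $\|\cdot\|_a$. By (b) and the spectral theorem, \eqref{eigen} has an orthonormal basis of eigenfunctions $Z_n$, and
\[
a(Z_n,\phi)=\mu_n^2(Z_n,\phi),\qquad \mu_n:=\sqrt{m^2+\gamma_n},\qquad 0<\mu_1\le\mu_2\le\dots\to\infty.
\]
The functions $Z_n/\mu_n$ form an orthonormal basis of $(\cV,a)$.

The next lemma is needed only to pass from $U$ to $u$.

\begin{lemma}\label{lem_trace}
If $Z\in\cV$ solves \eqref{eigen} and $\Tr Z=0$, then $Z=0$.
\end{lemma}

\begin{proof}
The proof of \eqref{hardy_sphere}, carried out in $\R^N$, gives the same inequality on $\Sp'$ with no weight and with $\frac{N-2}2$ in place of $m$. So $L^2(\Sp')$ has an orthonormal basis of eigenfunctions of $-\Delta_{\Sp'}-\alpha|\omega|_k^{-2}$, lying in $H^1(\Sp')$. Let $\Psi$ be one of them, with eigenvalue $\eta$. Write $\theta=(\omega\cos\xi,\sin\xi)$ with $\omega\in\Sp'$ and $0<\xi<\frac\pi2$. Then $\theta_{N+1}^{1-2s}dS=J(\xi)\,d\xi\,d\omega$, where $J:=(\sin\xi)^{1-2s}(\cos\xi)^{N-1}$. Set
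\[
\zeta(\xi):=\int_{\Sp'}Z(\omega\cos\xi,\sin\xi)\Psi(\omega)\,d\omega.
\]
For $\xi_0<\frac\pi2$, both $J$ and $1/J$ are integrable on $(0,\xi_0)$. Thus $Z\mapsto\zeta$ is continuous from $\cV$ to $W^{1,1}(0,\xi_0)$, and by density $\zeta(0)=\int_{\Sp'}\Psi\Tr Z\,d\omega=0$. Testing \eqref{eigen} with $\chi(\xi)\Psi(\omega)$, for all $\chi\in C_c^\infty([0,\frac\pi2))$, we find
\[
(J\zeta')'=\Big(\frac{\eta}{\cos^2\xi}-\gamma_n\Big)J\zeta,\qquad (J\zeta')(0)=0.
\]
So $(\zeta,J\zeta')$ vanishes at $0$ and solves a linear first order system whose coefficients are integrable on $(0,\xi_0)$. Gronwall's lemma gives $\zeta\equiv0$. Since $\Psi$ ranges over a basis, $Z=0$.
\end{proof}

\subsection{Reduction to a Half-Line}
For $V\in H^1(B_r^+,y^{1-2s})$, with $r=e^{-t}$, define
\[
\widehat V(\sigma)(\theta):=e^{-m\sigma}V(e^{-\sigma}\theta),\qquad\sigma>t,\quad\theta\in\Sp^+.
\]
Let $X_t:=L^2(t,\infty;\cV)\cap H^1(t,\infty;\cH)$, with squared norm
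\[
E_v(t):=\int_t^\infty\big(\|v'\|^2+\|v\|_a^2\big)\,d\sigma.
\]
In polar coordinates $\int_{B_r^+}y^{1-2s}|\nabla V|^2dz=\int_t^\infty(\|\widehat V'+m\widehat V\|^2+\|\nabla_\Sp\widehat V\|^2)\,d\sigma$ and $\int_{B_r^+}y^{1-2s}|z|^{-2}V^2dz=\int_t^\infty\|\widehat V\|^2d\sigma$. Therefore
\begin{equation}\label{norms}
E_{\widehat V}(t)\asymp\int_{B_r^+}y^{1-2s}\Big(|\nabla V|^2+\frac{V^2}{|z|^2}\Big)dz,
\end{equation}
with constants independent of $r$ and $V$. Since $|z|\ge|x|_k$, a cut-off and \eqref{hardy} on slices bound the right hand side by $C_r\|V\|^2_{H^1(B_r^+,y^{1-2s})}$. So $V\mapsto\widehat V$ is continuous with values in $X_t$.

Fix any $R=e^{-T}$ with $\overline{B_R'}\subset\Omega$. For $t\ge T$ define a symmetric form on $\cV$ by
\[
b_t(\phi,\psi):=\int_{\Sp'}\tilde g(t,\omega)\Tr\phi\Tr\psi\,d\omega,\qquad \tilde g(t,\omega):=c_se^{-2st}g(e^{-t}\omega).
\]
By \eqref{hp_g}, $\tilde g$ is locally Lipschitz and $|\tilde g|+|\partial_t\tilde g|\le Ce^{-\e t}$ a.e. By (b), there is then $M>0$ such that, for $q\ge p\ge T$,
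\begin{equation}\label{b}
|b_p(\phi,\psi)|\le Me^{-\e p}\|\phi\|_a\|\psi\|_a,\qquad
|(b_q-b_p)(\phi,\psi)|\le M(q-p)e^{-\e p}\|\phi\|_a\|\psi\|_a.
\end{equation}
For $r=e^{-t}\le R$, polar coordinates also give
\begin{align}
Q_{B_r^+}(V,W)&=\int_t^\infty\big[(\widehat V',\widehat W')+a(\widehat V,\widehat W)\big]d\sigma-m\big(\widehat V(t),\widehat W(t)\big),\label{polar_Q}\\
c_s\int_{B_r'}g\Tr V\Tr W\,dx&=\int_t^\infty b_\sigma(\widehat V,\widehat W)\,d\sigma,\label{polar_b}
\end{align}
first for smooth $V,W$ and then, by density, for all $V,W\in H^1(B_r^+,y^{1-2s})$.

From now on $U\not\equiv0$ is a solution of \eqref{weak_U}, and
\[
w:=\widehat U\in X_T,\qquad E:=E_w,\qquad w_n(t):=(w(t),Z_n),\qquad f_n(t):=b_t(w(t),Z_n).
\]
Parseval's identity in $\cH$ and in $(\cV,a)$, together with \eqref{b}, gives
\begin{equation}\label{parseval}
E(t)=\sum_n\int_t^\infty\big((w_n')^2+\mu_n^2w_n^2\big)d\sigma,\qquad
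\sum_n\frac{f_n(t)^2}{\mu_n^2}\le M^2e^{-2\e t}\|w(t)\|_a^2\quad\text{a.e.}
\end{equation}
In \eqref{weak_U} take $\widehat\Phi=\chi(t)\phi(\theta)$, with $\chi\in C_c^\infty(T,\infty)$ and $\phi\in C^\infty(\overline{\Sp^+})$. By \eqref{polar_Q} and \eqref{polar_b},
\[
\int_T^\infty\big[(w',\phi)\chi'+(a-b_t)(w,\phi)\chi\big]dt=0.
\]
Letting $\phi\to Z_n$ in $\cV$, we obtain
\begin{equation}\label{ode}
-w_n''+\mu_n^2w_n=f_n\quad\text{in }(T,\infty).
\end{equation}
In particular $w_n\in H^2(T,\infty)$.

\section{A Green-type Identity}\label{sec_green}

For $p,q\ge T$ let
\[
F(p,q):=(w(p),w(q)),\qquad h(t):=F(t,t)=\|w(t)\|^2.
\]

\begin{proposition}\label{prop_green}
The function $F$ is of class $C^1$, and
\begin{equation}\label{green}
-\partial_1F(p,q)=\int_0^\infty\Big[\big(w'(p+\sigma),w'(q+\sigma)\big)+(a-b_{p+\sigma})\big(w(p+\sigma),w(q+\sigma)\big)\Big]d\sigma.
\end{equation}
\end{proposition}

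\begin{proof}
Integrating the derivative of $\sigma\mapsto w_n'(p+\sigma)w_n(q+\sigma)$ and using \eqref{ode}, we get
\[
-w_n'(p)w_n(q)=\int_0^\infty\Big[w_n'(p+\sigma)w_n'(q+\sigma)+(\mu_n^2w_n-f_n)(p+\sigma)\,w_n(q+\sigma)\Big]d\sigma.
\]
The $L^1$ norm of the integrand is at most $\int_T^\infty\big((w_n')^2+2\mu_n^2w_n^2+\mu_n^{-2}f_n^2\big)dt$. This bound does not depend on $p,q$, and it is summable by \eqref{parseval}. Hence the series $F=\sum_nw_n(p)w_n(q)$ can be differentiated term by term in $p$, and by symmetry in $q$, with uniform convergence. Summing under the integral sign gives \eqref{green}, because $w=\sum_nw_nZ_n$ in $\cV$ at almost every time.
\end{proof}

We can now prove the perturbed form of \eqref{harmonic}.

\begin{proposition}\label{prop_mid}
If $\delta>0$ and $t-\delta\ge T$, then
\begin{equation}\label{almost}
|h(t)-F(t-\delta,t+\delta)|\le M\delta^2e^{-\e(t-\delta)}E(t-\delta).
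\end{equation}
\end{proposition}

\begin{proof}
Let $p=t-\delta$ and $q=t+\delta$. We have $\partial_2F(p,q)=\partial_1F(q,p)$, and in \eqref{green} only the term $b_{p+\sigma}$ fails to be symmetric in $p$ and $q$. Therefore
\[
\frac{d}{d\delta}F(t-\delta,t+\delta)=\int_0^\infty(b_{q+\sigma}-b_{p+\sigma})\big(w(p+\sigma),w(q+\sigma)\big)\,d\sigma.
\]
By \eqref{b} and the Cauchy--Schwarz inequality, this is at most $2M\delta e^{-\e p}E(p)$ in absolute value. Since $e^{-\e p}E(p)$ is non-increasing in $p$, an integration in $\delta$ gives \eqref{almost}.
\end{proof}

\section{The Monotonicity Formula}\label{sec_mono}

Taking $p=q=t$ in \eqref{green}, we find
\begin{equation}\label{D}
h'=-2D,\qquad\text{where}\quad D(t):=E(t)-\int_t^\infty b_\sigma(w,w)\,d\sigma.
\end{equation}
Choose $T_0\ge T$ with $Me^{-\e T_0}\le\frac12$. By \eqref{b}, $D\ge\frac12E$ on $[T_0,\infty)$.

\begin{proposition}\label{prop_mono}
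We have $h>0$ on $[T_0,\infty)$. If $\nu:=D/h$, the function $\nu(t)\exp(2M\e^{-1}e^{-\e t})$ is non-increasing on $[T_0,\infty)$. Consequently $\nu(t)$ has a finite limit $\mu\ge0$ as $t\to\infty$, and
\begin{equation}\label{decay}
E(t)=e^{-2\mu t+o(t)}\quad\text{as }t\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
The function $h$ is non-increasing on $[T_0,\infty)$. If it had a zero there, $U$ would vanish on a half-ball. But $U$ solves $-\dive(y^{1-2s}\nabla U)=\alpha y^{1-2s}|x|_k^{-2}U$ in $\cC\setminus\{|x|_k=0\}$, which is connected because $k\ge3$. By (c), $U$ is analytic in this set, so we would get $U\equiv0$. Thus $h>0$.

It follows that $\nu=-\frac12(\log h)'$ is non-negative and locally absolutely continuous. By \eqref{almost} and the Cauchy--Schwarz inequality in $\cH$,
\[
1\le\frac{\sqrt{h(t-\delta)h(t+\delta)}}{h(t)}+M\delta^2e^{-\e(t-\delta)}\frac{E(t-\delta)}{h(t)}.
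\]
If $\nu$ is differentiable at $t>T_0$, Taylor's formula for $\log h$ shows that the first quotient is $1-\delta^2\nu'(t)+o(\delta^2)$. Letting $\delta\to0^+$ we obtain
\[
\nu'(t)\le Me^{-\e t}\frac{E(t)}{h(t)}\le2Me^{-\e t}\nu(t).
\]
This proves the monotonicity, and hence the existence of $\mu$. Integrating $(\log h)'=-2\nu$ gives $h(t)=e^{-2\mu t+o(t)}$. Finally,
\[
\mu_1h(t)=-2\mu_1\int_t^\infty(w,w')\,d\sigma\le E(t)\le2\nu(t)h(t),
\]
and \eqref{decay} follows.
\end{proof}

\section{The Asymptotic Analysis}\label{sec_asym}

Fix $\tau\in(\mu,\mu+\e)$ such that no $\mu_n$ lies in $(\mu,\tau]$.

\begin{proposition}\label{prop_asym}
The number $\mu$ is one of the $\mu_n$. There is $Z=\sum_{i:\,\mu_i=\mu}\beta_iZ_i\neq0$ such that $\tilde w(t):=w(t)-e^{-\mu t}Z$ satisfies $E_{\tilde w}(t)=O(e^{-2\tau t})$ as $t\to\infty$. For $\mu_i=\mu$ and $t\ge T$,
\begin{equation}\label{beta_t}
\beta_i=e^{\mu t}w_i(t)+\frac{e^{\mu t}}{\mu}\int_t^\infty\sinh(\mu(\sigma-t))f_i(\sigma)\,d\sigma.
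\end{equation}
\end{proposition}

\begin{proof}
Extend $f_n$ by zero to $t<T$. Split $(T,\infty)$ into unit intervals and use \eqref{parseval}, \eqref{decay} and $\tau-\e<\mu$. This gives
\begin{equation}\label{source}
\sum_n\mu_n^{-2}\int_\R e^{2\tau t}f_n^2\,dt\le C\sum_{j\ge0}e^{2(\tau-\e)j}E(T+j)<\infty.
\end{equation}
Consider the following fundamental solutions of $-\frac{d^2}{dt^2}+\mu_n^2$:
\[
G_n(t):=\frac{e^{-\mu_n|t|}}{2\mu_n}\quad\text{if }\mu_n>\tau,\qquad
G_n(t):=\frac{\sinh(\mu_nt)}{\mu_n}\,\mathbf 1_{\{t<0\}}\quad\text{if }\mu_n<\tau.
\]
In both cases $e^{\tau t}(|G_n'|+\mu_n|G_n|)\le e^{-|\mu_n-\tau||t|}$ a.e. The $L^1(\R)$ norm of the right hand side is $2/|\mu_n-\tau|\le C/\mu_n$, with $C$ independent of $n$. By Young's inequality, $v_n:=G_n*f_n$ satisfies
\[
\int_\R e^{2\tau t}\big((v_n')^2+\mu_n^2v_n^2\big)dt\le C\mu_n^{-2}\int_\R e^{2\tau t}f_n^2\,dt.
\]
By \eqref{source}, $v:=\sum_nv_nZ_n$ belongs to $X_T$ and $E_v(t)=O(e^{-2\tau t})$.

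The difference $w_n-v_n$ lies in $L^2(T,\infty)$ and solves \eqref{ode} with zero right hand side. So it equals $\beta_ne^{-\mu_nt}$ for some $\beta_n\in\R$, and
\begin{equation}\label{sum}
E_{w-v}(t)=\sum_n\mu_n\beta_n^2e^{-2\mu_nt}<\infty\quad\text{for all }t\ge T.
\end{equation}
On the other hand, $\tau>\mu$, so \eqref{decay} and the triangle inequality give $E_{w-v}(t)=e^{-2\mu t+o(t)}$. Hence some $\beta_n$ is non-zero. If $\mu_*$ is the least $\mu_n$ with $\beta_n\ne0$, the sum \eqref{sum} is comparable to $e^{-2\mu_*t}$ on $[T,\infty)$. Therefore $\mu_*=\mu$.

Let $Z:=\sum_{\mu_i=\mu}\beta_iZ_i$. All other non-zero terms of \eqref{sum} have $\mu_n>\tau$, so their sum is $O(e^{-2\tau t})$. Together with the bound on $E_v$, this proves the bound on $E_{\tilde w}$. Formula \eqref{beta_t} is the identity $\beta_i=e^{\mu t}(w_i-G_i*f_i)(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_U}]
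Let $r=e^{-t}$. We have $\int_{S_r^+}y^{1-2s}U^2dS=rh(t)$, so \eqref{polar_Q}, \eqref{polar_b} and \eqref{D} give $\cN(r)=\nu(t)-m$ for $t\ge T_0$. By Propositions \ref{prop_mono} and \ref{prop_asym}, $\cN(r)\to\gamma:=\mu-m$ and $\mu=\sqrt{m^2+\gamma_n}$ for some $n$. This is \eqref{gamma}.

For $\la=e^{-t}\le R$, the function $V_\la(z):=\la^{-\gamma}U(\la z)-|z|^\gamma Z(z/|z|)$ satisfies $\widehat{V_\la}(\sigma)=e^{\mu t}\tilde w(t+\sigma)$. By \eqref{norms},
\[
\|V_\la\|^2_{H^1(B_1^+,y^{1-2s})}\le Ce^{2\mu t}E_{\tilde w}(t)=O(\la^{2(\tau-\mu)}).
\]
This is \eqref{limit_U}, with $\e'=\tau-\mu$.

It remains to rewrite \eqref{beta_t}. First, $e^{\mu t}w_i(t)=r^{-\gamma}\varphi_i(r)$. Next, \eqref{polar_b} with $W=Z_i(z/|z|)$ gives
\[
\Upsilon_i(e^{-t})=\int_t^\infty e^{-m\sigma}f_i(\sigma)\,d\sigma,
\]
which is $O(e^{-(m+\tau)t})$ by \eqref{source}. So the second term of \eqref{beta_t} equals
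\begin{multline*}
-\frac1{2\mu}\int_t^\infty\big(e^{(\mu+m)\sigma}-e^{2\mu t-\gamma\sigma}\big)\frac{d}{d\sigma}\big[\Upsilon_i(e^{-\sigma})\big]d\sigma\\
=\frac1{2\mu}\int_t^\infty\big((\mu+m)e^{(\mu+m)\sigma}+\gamma e^{2\mu t-\gamma\sigma}\big)\Upsilon_i(e^{-\sigma})\,d\sigma.
\end{multline*}
There are no boundary terms, because the first factor vanishes at $\sigma=t$ and $\tau>\mu$. Substituting $\rho=e^{-\sigma}$, $2\mu=N-2s+2\gamma$ and $\mu+m=N-2s+\gamma$, we obtain \eqref{beta} for $r\le R$. The $\beta_i$ are determined by \eqref{limit_U}, and $R$ was any radius with $\overline{B_R'}\subset\Omega$. Hence \eqref{beta} holds for all the stated $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_u}]
The extension of $u$ is non-trivial, since its trace is $u$. Take traces in \eqref{limit_U} using (a), and apply Lemma \ref{lem_trace} to $Z\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
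If $U$ vanishes to infinite order at $0$, then $\la^{-\gamma}U(\la\,\cdot)\to0$ uniformly on $B_1^+$ for every $\gamma\in\R$. For $U\not\equiv0$ this contradicts Theorem \ref{thm_U}, since $Z\ne0$. The same argument applies to $u$, by Theorem \ref{thm_u} and $\Tr Z\neq0$.
\end{proof}

\end{document}
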